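\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[The Reichstein--Youssin invariant]
{The Reichstein--Youssin invariant without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Z.~Reichstein and B.~Youssin on
the birational invariance of the determinant of the weights at a fixed
point of a finite abelian subgroup of an algebraic group. The proof
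follows a single point, with coordinates in a complete valued field, from
one model to the other. Its main tool is the formal inverse function
theorem. It needs neither resolution of singularities nor weak
factorization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect.intro}

Let $G$ be an algebraic group of dimension $d$ over an algebraically
closed field $k$ of characteristic zero, and let $H \subset G$ be a finite
abelian subgroup. Z.~Reichstein and B.~Youssin showed in~\cite{ry1} that
whether or not $H$ has a fixed point on a smooth projective $G$-variety
depends only on the equivariant birational class of that variety.
In~\cite{ry} they refined this result by taking into account the
characters through which $H$ acts near the fixed point.

Recall that $H$ has \emph{rank} $r$ if it can be generated by $r$
elements and no fewer, and that an action is \emph{generically free} if
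all stabilizers are trivial on some dense open set. Suppose that $H$ has
rank $r$, that $X$ is a smooth $G$-variety of dimension $d+r$, and that
$x \in X^H$ has finite stabilizer in $G$. Then $H$ acts on
$T_x(X)/T_x(Gx)$ through $r$ characters
$\chi_1, \dots, \chi_r \in H^* = \Hom(H, k^*)$, which we call the
\emph{weights} at $x$. The invariant introduced in~\cite{ry} is
\[ \textstyle
i(X, x, H) = \chi_1 \wedge \dots \wedge \chi_r \in \bigwedge^r(H^*) \, ,
\]
taken up to sign. The purpose of this paper is to give a simple proof of
the main theorem of~\cite{ry}.

\begin{thm}[{\cite[Theorem 1.1]{ry}}] \label{thm1}
Let $G$, $H$, $d$ and $r$ be as above. Consider two smooth, projective,
irreducible, generically free $G$-varieties $X$ and $Y$ of dimension
$d+r$, in which all $H$-fixed points have finite stabilizers. If $X$ and
$Y$ are birationally isomorphic as $G$-varieties, then for each
$x \in X^H$ one can find $y \in Y^H$ with $i(Y, y, H) = i(X, x, H)$.
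\end{thm}

The proof in~\cite{ry} uses canonical resolution of singularities to
construct a third smooth model dominating $X$ and $Y$. It lifts $x$ to
this model by induction on the dimension, shows that each of the two
projections restricts to a birational morphism between suitably matched
slices, and then compares leading monomials. For finite $G$ one can
instead appeal to equivariant weak factorization and follow the weights
through each blowup, as M.~Kontsevich, V.~Pestun and Yu.~Tschinkel do for
their related invariants~\cite[Section 2]{kpt}. This route also rests on
resolution of singularities, and we know of no earlier proof that avoids
it. For a recent survey, see~\cite{kt}, especially Section~4.3.

Our argument uses no models other than $X$ and $Y$. Informally, it runs
as follows. Let $F$ be the completion of $k(t_1, \dots, t_r)$ for a
monomial absolute value, and let $v$ be the $F$-point of a slice at $x$
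whose coordinates are $t_1, \dots, t_r$. Viewed in $Y$, this point is
close to an $H$-fixed point $y$. An element of $G(F)$ close to $1$ moves
it into a slice at $y$, where it has coordinates $s_1, \dots, s_r$. The
move can be undone in only one way, and this forces $k(s_1, \dots, s_r)$
to be dense in $F$. The exponents of the leading monomials of the $s_i$
then form a matrix in $\GL_r(\bbZ)$, which carries the weights at $x$ to
the weights at $y$.

Several of the ingredients are borrowed. Lemma~\ref{lem.monomial} adapts
the leading monomial argument of~\cite[Section 5]{ry}. The construction
of slices is standard; cf.~\cite{luna} and~\cite[Section 3]{ry}. Our way
of finding $y$ is a valuation-theoretic form of the ``going down''
principle of J.~Koll\'ar and E.~Szab\'o~\cite[Proposition A.2]{ry1}, an
equivariant analogue of Nishimura's lemma~\cite{nishimura}. The idea of
using a valued field in place of resolution of singularities appears in
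the work of P.~Gille and Z.~Reichstein on essential dimension~\cite{gr}.
What we add is the direct passage between the two slices and the density
argument (Steps 2 and 3 in Section~\ref{sect.proof}). No result from the
papers just cited is assumed below. The proof also applies in positive
characteristic; see Remark~\ref{rem.char}.

\section{Leading monomials}
\label{sect.monomials}

Let $M \simeq \bbZ^r$ be the group of Laurent monomials in the variables
$t_1, \dots, t_r$. Set $|t_j| = 1/p_j$, where $p_j$ is the $j$th prime,
and extend multiplicatively, so that distinct elements of $M$ have
distinct absolute values. Define the absolute value of a nonzero
polynomial to be that of its largest monomial. This gives a
non-archimedean absolute value on $k(t_1, \dots, t_r)$, trivial on $k$.
Throughout the paper $F$ will denote the completion of this field.

Every nonzero $f \in F$ can be written as
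\[ f = c\, m\, (1 + \epsilon) \, , \quad \text{where $c \in k^*$,
$m \in M$ and $|\epsilon| < 1$.} \]
Indeed, this is clear for polynomials, and it passes to quotients and to
nonzero limits. The \emph{leading term} $cm$ is unique, and we write
$\lm(f) = m$. Note that $|f| = |\lm(f)|$, that $\lm$ is multiplicative,
and that the residue field of $F$ is $k$.

Given $\chi_1, \dots, \chi_r \in H^*$ and $h \in H$, the substitution
\begin{equation} \label{e.sigma}
\sigma_h(t_j) = \chi_j(h)\, t_j \qquad (j = 1, \dots, r)
\end{equation}
extends to an isometric $k$-automorphism $\sigma_h$ of $F$. It takes
leading terms to leading terms.

\begin{lem} \label{lem.monomial}
Assume that $\chi_1, \dots, \chi_r$ generate $H^*$, where $r$ is the rank
of $H$. Let $s_1, \dots, s_r \in F$ and $\eta_1, \dots, \eta_r \in H^*$
satisfy $\sigma_h(s_i) = \eta_i(h) s_i$ for all $h$ and $i$. If
$k(s_1, \dots, s_r)$ is dense in $F$, then
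$\eta_i = \prod_j \chi_j^{a_{ij}}$ for some $(a_{ij}) \in \GL_r(\bbZ)$.
\end{lem}

\begin{proof}
Let $\pi \colon M \lra H^*$ be the homomorphism sending $t_j$ to
$\chi_j$, and let $\Lambda \subset M$ be the subgroup generated by the
leading monomials of the nonzero $s_i$. Comparing leading terms in
$\sigma_h(s_i) = \eta_i(h) s_i$, we see that $\pi(\lm(s_i)) = \eta_i$
whenever $s_i \neq 0$.

Suppose $h \in H$ is killed by every character in $\pi(\Lambda)$. Then
$\sigma_h$ fixes each $s_i$ and hence, by density, all of $F$. Thus
$\chi_j(h) = 1$ for every $j$, and $h = 1$. This shows that
$\pi(\Lambda) = H^*$. Since $H^* \simeq H$ requires $r$ generators, the
lattice $\Lambda$ has rank $r$. In other words, all of the $s_i$ are
nonzero, and their leading monomials are multiplicatively independent.

Consequently, distinct monomials in $s_1, \dots, s_r$ have distinct
absolute values, so a nonzero polynomial in $s_1, \dots, s_r$ has the
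same leading monomial as its largest term. Hence $\lm(f) \in \Lambda$ for
every nonzero $f \in k(s_1, \dots, s_r)$. By density we may choose such
an $f$ with $|f - t_j| < |t_j|$, and then $t_j = \lm(f) \in \Lambda$.
Therefore the monomials $\lm(s_i) = \prod_j t_j^{a_{ij}}$ form a basis of
$M$. Applying $\pi$ completes the proof.
\end{proof}

\section{$H$-slices}
\label{sect.slices}

In this section $E$ denotes an arbitrary closed subfield of $F$
containing $k$. Points are $k$-points unless another field is named.

Let $z$ be a point of a variety $Z$, and embed an affine neighborhood of
$z$ in $\bbA^n$, with $z$ at the origin. We write $Z_z(E)$ for the set of
$E$-points of this neighborhood whose coordinates all have absolute value
less than $1$, and we say that these points \emph{reduce to} $z$.
Intrinsically, they are the $k$-algebra homomorphisms
$\cO_{z, Z} \lra E$ that send the maximal ideal $\cM_{z, Z}$ into the
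open unit disc.

The sets $Z_z(E)$ are compatible with morphisms and with products, and
$Z_z(E) = Z(E) \cap Z_z(F)$. The automorphisms $\sigma_h$ act on $Z(F)$
through the coordinates; they preserve $Z_z(F)$ and commute with
morphisms defined over $k$. If $Z$ is projective, then every $F$-point
reduces to exactly one point of $Z$. To find it, scale the homogeneous
coordinates so that the largest has absolute value $1$, and take residues.

We shall use the inverse function theorem in the following form.

\begin{lem} \label{lem.ift}
Let $f \colon Z \lra Z'$ be a morphism of smooth varieties whose
differential at $z$ is bijective. Then $f$ maps $Z_z(E)$ bijectively onto
$Z'_{f(z)}(E)$.
\end{lem}

\begin{proof}
Since $\cM_{z, Z}$ is finitely generated, for each element of $Z_z(E)$
there is a $\rho < 1$ such that $\cM_{z, Z}^n$ is sent into the closed
disc of radius $\rho^n$ for all $n$. As $E$ is complete, it follows that
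$Z_z(E)$ is the set of continuous $k$-algebra homomorphisms
$\widehat{\cO}_{z, Z} \lra E$. The same holds for $Z'$. Finally,
$f^* \colon \widehat{\cO}_{f(z), Z'} \lra \widehat{\cO}_{z, Z}$ is a
substitution of formal power series with invertible linear part, and so
is an isomorphism.
\end{proof}

In the next lemma $G_1(E)$ is, in keeping with the above notation, the
set of $E$-points of $G$ that reduce to the identity. It is stable under
inversion and under conjugation by $H$, since these morphisms fix $1$.

\begin{lem} \label{lem.slice}
Let $X$ be a smooth irreducible $G$-variety of dimension $d+r$, and let
$x \in X^H$ be a point with finite stabilizer and weights
$\chi_1, \dots, \chi_r$. Then there exist a smooth, irreducible,
$H$-invariant, locally closed subvariety $V \ni x$ of dimension $r$ and a
morphism $u = (u_1, \dots, u_r) \colon V \lra \bbA^r$ such that

\smallskip
(a) $u_j(hv) = \chi_j(h) u_j(v)$ for all $h \in H$ and $v \in V$,

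\smallskip
(b) $u \colon V_x(E) \lra \bbA^r_0(E)$ is bijective for every $E$,

\smallskip
(c) the action map $G_1(E) \times V_x(E) \lra X_x(E)$ is bijective for
every $E$, and

\smallskip
(d) $V$ meets every nonempty $G$-invariant open subset of $X$.
\end{lem}

We shall refer to the pair $(V, u)$ as an \emph{$H$-slice} at $x$.

\begin{proof}
Intersecting the $H$-translates of an affine neighborhood of $x$, we
obtain an $H$-invariant affine neighborhood $X'$. Let $I \subset k[X']$
be the ideal of $x$. An $H$-equivariant linear splitting of
$I \lra I/I^2$ defines an $H$-equivariant morphism
$\lambda \colon X' \lra T_x(X)$ such that $\lambda(x) = 0$ and
$d\lambda_x$ is the identity. Replace $X'$ by the open subset on which
$d\lambda$ is invertible.

Choose an $H$-invariant complement $N$ to $T_x(Gx)$ in $T_x(X)$, and
identify $N$ with $\bbA^r$ by a basis of eigenvectors with characters
$\chi_1, \dots, \chi_r$. Then $\lambda^{-1}(N)$ is smooth of dimension
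$r$. Let $V$ be its component through $x$, and let $u = \lambda_{|V}$.
Part (a) is clear, and (b) follows from Lemma~\ref{lem.ift}.

Since $\Stab(x)$ is finite and $k$ has characteristic zero, the orbit map
identifies $T_1(G)$ with $T_x(Gx)$. As $T_x(V) = N$, the action map
$G \times V \lra X$ has bijective differential at $(1, x)$. This gives
(c), again by Lemma~\ref{lem.ift}. It also shows that $GV$ is dense in
$X$, which gives (d).
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
\label{sect.proof}

Fix a $G$-equivariant birational isomorphism from $X$ to $Y$. The largest
open subset $U \subset X$ on which it is an open embedding is
$G$-invariant. We shall regard $U$ as an open $G$-subvariety of both $X$
and $Y$. Since the action is generically free, we may shrink $U$, keeping
it $G$-invariant, so that all of its points have trivial stabilizer.

Let $x \in X^H$ have weights $\chi_1, \dots, \chi_r$, let $(V, u)$ be an
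$H$-slice at $x$, and define $\sigma_h$ by~\eqref{e.sigma}. Below,
(a)--(d) refer to the parts of Lemma~\ref{lem.slice}.

\subsection*{Step 1: A point of the slice at $x$}
By (b) there is a point $v \in V_x(F)$ with $u(v) = (t_1, \dots, t_r)$.
Since the $t_j$ are algebraically independent and $\dim(V) = r$, this
point lies over the generic point of $V$. Hence $v \in U(F)$, by (d). The
points $\sigma_h(v)$ and $hv$ of $V_x(F)$ have the same image under $u$,
by (a), so
\begin{equation} \label{e.equiv}
\sigma_h(v) = hv \quad \text{for every $h \in H$.}
\end{equation}
In particular, if $\chi_j(h) = 1$ for all $j$, then $hv = v$. Such an $h$
fixes $V$ pointwise, and since $V$ meets $U$, we get $h = 1$. Thus
$\chi_1, \dots, \chi_r$ generate $H^*$.

\subsection*{Step 2: Moving it into a slice in $Y$}
Now view $v \in U(F)$ as an $F$-point of the projective variety $Y$, and
let $y \in Y$ be the point to which it reduces. Then $\sigma_h(v)$
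reduces to $y$, while $hv$ reduces to $hy$. By~\eqref{e.equiv},
$y \in Y^H$, and so $\Stab(y)$ is finite. Let $\eta_1, \dots, \eta_r$ be
the weights at $y$, and let $(W, u')$ be an $H$-slice at $y$. By (c),
\[ v = gw \quad \text{for a unique pair
$(g, w) \in G_1(F) \times W_y(F)$.} \]
Set $(s_1, \dots, s_r) = u'(w)$. Equation~\eqref{e.equiv} now reads
\[ \sigma_h(g)\, \sigma_h(w) = (hgh^{-1})(hw) \, . \]
Both sides are decompositions of the kind described in (c), so
$\sigma_h(w) = hw$. Applying $u'$, we obtain
$\sigma_h(s_i) = \eta_i(h) s_i$ for all $h$ and $i$.

\subsection*{Step 3: Moving it back}
Let $E$ be the closure of $k(s_1, \dots, s_r)$ in $F$. We claim that
$E = F$.

By (b), some point of $W_y(E)$ has coordinates $(s_1, \dots, s_r)$, and
by uniqueness over $F$ this point is $w$. Moreover, $w = g^{-1}v$ lies in
$U$, because $U$ is $G$-invariant. Thus $w \in U(E)$, and we may view $w$
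as an $E$-point of $X$.

In $X$, the point $w$ is the image of
$(g^{-1}, v) \in G_1(F) \times V_x(F)$ under the action map. Hence it
belongs to $X(E) \cap X_x(F) = X_x(E)$. By (c) over $E$, it has a
preimage in $G_1(E) \times V_x(E)$. By (c) over $F$, this preimage can
only be $(g^{-1}, v)$. Therefore $v$ is an $E$-point of $V$, and its
coordinates $t_1, \dots, t_r$ lie in $E$. Since $E$ is closed, the claim
follows.

\medskip
Steps 1, 2 and 3 verify the three hypotheses of
Lemma~\ref{lem.monomial}. We conclude that
$\eta_i = \prod_j \chi_j^{a_{ij}}$ with $(a_{ij}) \in \GL_r(\bbZ)$, and
so
\[ \eta_1 \wedge \dots \wedge \eta_r =
\det(a_{ij}) \, \chi_1 \wedge \dots \wedge \chi_r =
\pm \chi_1 \wedge \dots \wedge \chi_r \, . \]
That is, $i(Y, y, H) = i(X, x, H)$.
\qed

\begin{remark} \label{rem.hyp}
The proof does not use the projectivity of $X$, and the only stabilizers
that need to be finite are those of $x$ and of the point $y$ found in
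Step~2. As observed in~\cite[Section 6]{ry}, irreducibility can also be
dropped: pass to the component of $X$ through $x$, the corresponding
component of $Y$, and the subgroup of finite index in $G$ that preserves
them.
\end{remark}

\begin{remark} \label{rem.char}
The assumption on the characteristic of $k$ entered in two ways: through
the character and representation theory of $H$, and through the
isomorphisms $T_1(G) \simeq T_x(Gx)$ and $T_1(G) \simeq T_y(Gy)$. Hence
Theorem~\ref{thm1} holds, with the same proof, for a smooth group $G$
over an algebraically closed field of characteristic $p$, provided that
$p$ does not divide $|H|$ and that the scheme-theoretic stabilizers of
the $H$-fixed points are finite and reduced. The last condition is
automatic when $G$ is a finite group.
\end{remark}

\end{document}
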